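\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remintro}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Completely reducible restrictions of spin groups]{Completely reducible restrictions of irreducible modules for $\Spin_N(K)$ to $\Spin_{N-1}(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

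\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p>0$, let $Y=\Spin_N(K)$ and let $X=\Spin_{N-1}(K)$ be the usual subgroup. We determine all irreducible rational $KY$-modules whose restriction to $X$ is completely reducible, and we find their summands. For $N$ odd the result holds in every characteristic, and for $N$ even it holds when $p\neq2$. These are also exactly the modules on which $X$ has no repeated composition factor. As an application, we list the irreducible modules for $\Spin_{2n+1}(K)$ on which $\Spin_{2n}(K)$ has exactly three composition factors.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible modules for a simple algebraic group $Y$ which stay irreducible on a closed connected subgroup $X$ were classified by Dynkin \cite{Dy} over $\mathbb C$, and by Seitz \cite{Se} and Testerman \cite{Te} in positive characteristic. One of the basic embeddings is $X=\Spin_{N-1}(K)$ in $Y=\Spin_N(K)$. In characteristic zero, all restrictions to $X$ are described by the classical interlacing rule. In characteristic $p$, they may lose composition factors and need not be completely reducible.

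Previous classifications for this embedding concern one or two composition factors. For $N$ odd, Ford \cite{Fo} treated the modules with two factors interchanged by a graph automorphism of $X$, and Cavallin \cite{Ca} then found all modules with exactly two factors. For $N$ even, Cavallin and Testerman \cite{CT} determined the irreducible restrictions, correcting the list in \cite{Se}. The two-factor problem for exceptional groups was studied by Scheinmann \cite{Sc}.

All the restrictions found in \cite{Fo,Ca,CT} are completely reducible. In this paper we classify the completely reducible restrictions, with no bound on the number of composition factors. The corresponding problem for $\mathrm{GL}_{n-1}\subset\mathrm{GL}_n$ was solved by Brundan, Kleshchev and Suprunenko \cite{BKS}. We do not treat the case where $p=2$ and $N$ is even, and we do not describe the composition factors of restrictions which are not completely reducible.

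\subsection{Statements of results}

Let $N\geqslant5$ and let $n=\lfloor (N-1)/2\rfloor$ be the rank of $X$. We write weights in the usual coordinates $\eps_1,\eps_2,\dots$ and denote the fundamental weights of $Y$ by $\varpi_1,\varpi_2,\dots$. Fix a $p$-restricted dominant weight $\lambda=(\lambda_1,\lambda_2,\dots)$ of $Y$. For a weight $\mu=(\mu_1,\dots,\mu_n)$ of $X$, put
\[
l_i=\lambda_i+\tfrac N2-i,\qquad m_i=\mu_i+\tfrac{N-1}2-i,\qquad c_{-i}=m_i-\hf,\qquad c_i=-m_i-\hf .
\]
We write $r\equiv s$ if $r-s\in p\Z_{(p)}$. Call $(\mu,i)$ a \emph{pair} if $1\leqslant i\leqslant n$ and $\mu_j=\lambda_j$ for all $j<i$. To a pair we attach the list of signed numbers
\[
\cL_i(\mu):\qquad c_{-i}^{+},\ l_i^{-},\ \dots,\ c_{-n}^{+},\ l_n^{-},\ \ast,\ c_n^{+},\ (-l_n)^{-},\ \dots,\ c_i^{+},\ (-l_i)^{-}.
\]
Here $\ast$ stands for $(-\hf)^-$ if $N$ is odd, and for the three terms $l_{n+1}^-,\,0^+,\,(-l_{n+1})^-$ if $N$ is even. Delete the first term of the list, and record in order the signs of those remaining terms which are congruent to $c_{-i}$. Then cancel adjacent signs $+-$ as long as possible. The result is a word $-^d+^e$, and we call $(d,e)$ the \emph{signature} of $(\mu,i)$.

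The pair is \emph{admissible} if $(d,e)=(0,0)$, or if $(d,e)=(1,1)$, $m_i\equiv0$ and the following condition holds.
\begin{itemize}
\item[(E)] Every final segment of the sequence $m_{i+1},\dots,m_n,(0),-m_n,\dots,-m_{i+1}$ has at least as many terms $\equiv0$ as terms $\equiv1$. The middle term $0$ is present only if $N$ is even.
\end{itemize}
Let $\cS(\lambda)$ be the smallest set of weights which contains $(\lambda_1,\dots,\lambda_n)$ and which contains $\mu-\eps_i$ whenever $\mu\in\cS(\lambda)$ and $(\mu,i)$ is admissible.

\begin{thmintro}\label{main}
Let $V=L_Y(\lambda)$ with $\lambda$ $p$-restricted. Assume that $p\neq2$, or that $p=2$, $N$ is odd and $\lambda_n\neq0$. Then the following are equivalent.
\begin{enumerate}
\item $V|_X$ is completely reducible.
\item $V|_X$ has no repeated composition factor.
\item Every pair $(\mu,i)$ with $\mu\in\cS(\lambda)$ has signature satisfying $e\leqslant d$.
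\end{enumerate}
If these conditions hold, then
\[
V|_X\cong\bigoplus_{\mu\in\cS(\lambda)}L_X(\mu).
\]
\end{thmintro}

If $p=2$, $N$ is odd and $\lambda_n=0$, then $V|_X$ is irreducible \cite[Table 1, $\mathrm{MR}_4$]{Se}, and we set $\cS(\lambda)=\{\lambda\}$ instead.

\begin{remintro}
The modules of \cite{Fo,Ca,CT} covered by Theorem \ref{main} are instances of the case $|\cS(\lambda)|\leqslant2$. The second kind of admissible pair cannot be omitted. For example, let $N=7$, $p=3$ and $\lambda=(\frac52,\frac32,\frac12)$. Then (iii) holds, and $\cS(\lambda)$ consists of
\[
(\tfrac52,\tfrac32,\pm\hf),\qquad(\tfrac52,\hf,\pm\hf),\qquad(\tfrac32,\hf,\pm\hf).
\]
The last two weights come from pairs of signature $(1,1)$. This agrees with the dimensions $384=2(116+60+16)$ in the tables of \cite{Lu}.
\end{remintro}

The next result removes the assumption that the highest weight is restricted.

\begin{corintro}\label{cor2}
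Assume that $p\neq2$ or that $N$ is odd, and let $\delta=\sum_rp^r\delta_r$ with each $\delta_r$ $p$-restricted. Then $L_Y(\delta)|_X$ is completely reducible if and only if it has no repeated composition factor, if and only if every $L_Y(\delta_r)|_X$ is completely reducible. In that case its summands are the modules $L_X(\sum_rp^r\mu^{(r)})$ with $\mu^{(r)}\in\cS(\delta_r)$.
\end{corintro}

Theorem \ref{main} also gives the next case of the problem solved in \cite{Ca}.

\begin{corintro}\label{cor3}
Let $N=2n+1$. If $X$ has at most three composition factors on $L_Y(\delta)$, then $L_Y(\delta)|_X$ is completely reducible. There are exactly three if and only if $p\neq2$ and $\delta=p^r\lambda$, where $r\geqslant0$ and one of the following holds.
\begin{enumerate}
\item $\lambda=2\varpi_n$.
\item $\lambda=2\varpi_k$ with $k<n$ and $p\nmid(2n-2k+3)(n-k+1)$.
\item $\lambda=\varpi_i+\varpi_k$ with $i<k<n$, $p\mid k-i+2$ and $p\nmid(2n-2k+1)(n-k)$.
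\item $\lambda=\varpi_i+\varpi_k$ with $i<k<n$, $p\mid 2n-i-k+3$ and $p\nmid(2n-2k+1)(n-k+1)$.
\end{enumerate}
\end{corintro}

The proof finds the maximal vectors for $X$ in $V$ one level at a time, using the resolvent of the Casimir operator of $X$. The cancellation of signs is modelled on Kleshchev's normal nodes \cite{Kl}. The two product formulae that we use are classical in characteristic zero, where they belong to the work of Perelomov and Popov \cite{PP} and of Gould \cite{Go}. We prove them in the form we need.

The hardest case is $m_i\equiv0$, where the Casimir operator does not separate the summands. There we use the relations of Nazarov's affine Brauer algebra \cite{Na}. Generating functions for these relations are studied in \cite{SW}, and the residues $\pm\hf$ also play a special role in \cite{GRS}.

\subsection{Organization of the paper}

Section \ref{prelim} fixes notation and collects facts on maximal vectors and the Casimir operator. Theorem \ref{main} and its corollaries are proved in Section \ref{proof}. The product formulae are proved in Appendix \ref{appA}, and the case $m_i\equiv0$ is completed in Appendix \ref{appB}.

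\section{Preliminaries}\label{prelim}

We assume $p\neq2$ unless stated otherwise. The changes needed for $p=2$ are given at the end of the proof of Theorem \ref{main}. For the sake of induction we allow any $N\geqslant1$. General facts on rational modules can be found in \cite{Ja}.

\subsection{Notation}

Put $h=N/2-1$, and let $I$ be the ordered set $1<\dots<n<(0)<-n<\dots<-1$, where $0$ is present only if $N$ is even. Set $\eps_{-i}=-\eps_i$, $\eps_0=0$ and $c_0=0$.

The natural module for $Y$ is $W\oplus Kz$, where $X$ fixes $z$ and $W=z^\perp$ has a basis $w_b$ $(b\in I)$, with $w_b$ of weight $\eps_b$. We normalize the invariant form by $\langle w_a,w_b\rangle=\delta_{a,-b}$ and $\langle z,z\rangle=-1$. Let $y\wedge y'$ be the map $w\mapsto\langle y',w\rangle y-\langle y,w\rangle y'$, and put
\[
F_{ab}=w_a\wedge w_{-b},\qquad P_b=w_b\wedge z .
\]
The $F_{ab}$ span $\Lie(X)$, the map $w_b\mapsto P_b$ is $X$-equivariant, and
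\[
F_{ab}w_k=\delta_{bk}w_a-\delta_{a,-k}w_{-b},\qquad[P_a,P_b]=F_{a,-b}.
\]
Let $\n^+$ and $\n^-$ be spanned by the $F_{ab}$ with $a<b$ and $a>b$ respectively. The corresponding subalgebras of $\Lie(Y)$ are obtained by adjoining $P_1,\dots,P_n$ and $P_{-1},\dots,P_{-n}$.

Let $V=L_Y(\lambda)$, with highest weight vector $v^+$. It has a non-degenerate symmetric contravariant form $(\,,)$, for which the adjoints of $F_{ab}$ and $P_b$ are $F_{ba}$ and $P_{-b}$. The contravariant form on $W$ makes the $w_b$ orthonormal. We write elements of a tensor product $W\otimes Q$ as $\chi=\sum w_b\otimes\chi_b$, and we define $P:W\otimes V\to V$ by $P\chi=\sum P_b\chi_b$.

A prime denotes the corresponding object for $X'=\Spin_{N-3}(K)\subset Y'=\Spin_{N-2}(K)$. Thus $I'=I\setminus\{\pm1\}$, $h'=h-1$ and $\mu'=(\mu_2,\dots,\mu_n)$. The \emph{level} of a weight $\mu$ is $\lambda_1-\mu_1$, and $V^a$ is the sum of the weight spaces of level $a$. By \cite{Sm}, $V^0$ is the irreducible $Y'$-module $V'=L_{Y'}(\lambda')$.

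\subsection{Maximal vectors}

A \emph{maximal vector} in $V$ is a non-zero weight vector for $X$ killed by $\n^+$. We shall often use the following observation. If $w_b\mapsto y_b$ is $\n^+$-equivariant and the $y_b$ are weight vectors, then the first non-zero $y_b$ is maximal.

\begin{lem}\label{max}
Let $v\in V$ be a maximal vector of weight $\mu$ and level $a$.
\begin{enumerate}
\item We have $0\leqslant\lambda_i-\mu_i<p$ for all $i$. The vector $v$ is determined by $\mu$ up to a scalar, and it is fixed by the positive root subgroups of $X$.
\item A vector of positive level killed by $P_1$ and by all $F_{1b}$ $(b\in I')$ is zero. In particular, if $a>0$ then $P_1v$ is a maximal vector of weight $\mu+\eps_1$.
\item If $n\geqslant2$, then $\mu_1\geqslant\lambda_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Cu}, $V$ is generated by $v^+$ under the restricted enveloping algebra of $\n^-+\langle P_{-1},\dots,P_{-n}\rangle$. So $V/\n^-V$ is spanned by the vectors
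\begin{equation}\label{monomial}
P_{-1}^{a_1}\cdots P_{-n}^{a_n}v^+\qquad(0\leqslant a_i<p),
\end{equation}
which have distinct weights. The space killed by $\n^+$ is $(\n^-V)^\perp$, so the first two claims of (i) follow. This space is stable under the divided powers $e_\beta^{(k)}$ of the positive root vectors of $X$. These kill $v$ for $0<k<p$, and they kill $v$ for $k\geqslant p$ by the bound on weights. This proves (i).

Similarly, the images of $P_{-1}$ and the $F_{b1}$ $(b\in I')$ span $\bigoplus_{k>0}V^k$. Taking orthogonal complements gives (ii).

For (iii), let $y\in W'\oplus Kz$ have $z$-coordinate $\zeta(y)$. The elements $w_1\wedge y$ commute with each other, so $(w_1\wedge y)^av=\zeta(y)^aP_1^av$. Hence $F_{12}^a\,gv=\zeta(g^{-1}w_{-2})^a\,gP_1^av$ for $g\in Y'$. For generic $g$, the right-hand side has a non-zero $v^+$-component. So $\lambda-a(\eps_1-\eps_2)$ is a weight of $V$, and $a\leqslant\lambda_1-\lambda_2$.
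\end{proof}

When $V$ has a maximal vector of weight $\mu$, we denote it by $v_\mu$ and write $V[\mu]$ for the $X$-submodule it generates. The modules $V[\mu]$ are pairwise orthogonal. We consider the following hypothesis.
\[
\mathrm H(a):\quad\text{no maximal vector of level at most $a$ is isotropic.}
\]

\begin{lem}\label{H}
\begin{enumerate}
\item If $\mathrm H(a)$ holds, then $V^k=\bigoplus_\mu(V[\mu]\cap V^k)$ for $k\leqslant a$. If moreover $\mu$ has level $k\leqslant a$, then $V[\mu]\cap V^k\cong L_{X'}(\mu')$.
\item $V|_X$ is completely reducible if and only if $\mathrm H(a)$ holds for all $a$. Also $V'|_{X'}$ is completely reducible if and only if $\mathrm H(0)$ holds.
\item An $X$-module with a non-degenerate contravariant form and no repeated composition factor is completely reducible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the sum of the $V[\mu]$ with $\mu$ of level at most $a$. If $U^\perp$ met $V^k$ for some $k\leqslant a$, it would contain a maximal vector of level at most $a$. That vector would lie in $U$ and so be isotropic. Hence $V^k\subseteq U$, and the form is non-degenerate on each $V[\mu]\cap V^k$. A highest weight module on which the form is non-degenerate is irreducible. This gives (i) and the ``if'' statements in (ii).

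Conversely, if $V|_X$ is completely reducible, then it is the orthogonal sum of the $V[\mu]$, so no $v_\mu$ is isotropic. The same applies to $V'$, whose maximal vectors are the maximal vectors of level $0$ in $V$.

For (iii), a simple submodule $L$ is either non-degenerate, and then splits off, or totally isotropic. In the second case the quotient by $L^\perp$ is a second copy of $L$.
\end{proof}

\subsection{The Casimir operator}

Let $C=\hf\sum F_{ab}F_{ba}$. It is self-adjoint, and acts on a maximal vector of weight $\mu$ by a scalar $C(\mu)$ equal to $\sum m_i^2$ up to an additive constant. For an $X$-module $Q$, define an endomorphism $x$ of $W\otimes Q$ by
\[
x=\hf(1\otimes C-C),\qquad\text{that is,}\qquad(x\chi)_b=-h\chi_b-\sum_aF_{ab}\chi_a .
\]
On $V$ put $x_\mu=\hf(C(\mu)-C)$. This acts on a maximal vector of weight $\mu+\eps_b$ by $c_b=c_b(\mu)$, and $Px=x_\mu P$ on $W\otimes V[\mu]$. We write $y_{[\gamma]}$ for the component of $y$ in the generalized $\gamma$-eigenspace of $x$ or $x_\mu$.

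Define the $X'$-homomorphism $f:W'\otimes V\to V$ by $f(\chi)=\sum F_{b1}\chi_b$. Since $[F_{1b},F_{k1}]=\delta_{bk}F_{11}-F_{kb}$ for $b,k\in I'$, we have for $\chi\in W'\otimes V^a$
\begin{equation}\label{gram}
F_{1b}f(\chi)=\big((x'+c)\chi\big)_b+\sum_{k\in I'}F_{k1}F_{1b}\chi_k,\qquad\text{where }c=\lambda_1-a+h-1 .
\end{equation}
Note that $c=c_{-1}(\mu)$ for every $\mu$ of level $a$.

For a maximal vector $v=v_\mu$ and an indeterminate $u$, put
\[
Z_b(u;v)=(u-x_\mu)^{-1}P_bv\qquad(b\in I).
\]
Let $q_\mu(u)$ be the least common denominator of all the $Z_b$, and let $q^0_\mu(u)$ be that of the $Z_b$ with $b\neq-1$. Thus $q_\mu$ is the minimal polynomial of $x_\mu$ on $P(W\otimes V[\mu])$. Let
\[
R_\mu(u)=\frac{\prod(u-r)}{\prod(u-s)}\in K(u),
\]
where $r^-$ and $s^+$ run over the terms of $\cL_1(\mu)$. For $n=0$ the list consists of $\ast$ alone. The next two lemmas are proved in Appendix \ref{appA}.

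\begin{lem}\label{T}
We have $\sum_bP_{-b}Z_b(u;v)=T_\mu(u)v$, where $T_\mu(u)=u-h-R_\mu(u)$.
\end{lem}

For an endomorphism $A$ of $W\otimes L_X(\mu)$, put $\tr A=\sum_b(A(w_b\otimes v),w_b\otimes v)/(v,v)$, where $v$ is a highest weight vector.

\begin{lem}\label{Pi}
On $W\otimes L_X(\mu)$ we have
\[
\Pi_\mu(u):=1+\frac1{2u}+\tr(x-u)^{-1}=-\frac{(u-\frac12)R_\mu(u)}{uR_\mu(-u)} .
\]
Moreover, \textnormal{(E)} holds for $(\mu,1)$ if and only if $x'-\hf$ is invertible on $W'\otimes L_{X'}(\mu')$.
\end{lem}

\begin{lem}\label{rec}
Let $v=v_\mu$ and $c=c_{-1}(\mu)$.
\begin{enumerate}
\item If $\mu$ has positive level and $b\in I'$, then $P_1Z_b(u;v)=\dfrac{u-c_1+1}{u-c_1}\,Z_b(u;P_1v)$.
\item Put $G^\pm(u)=(Z_{\pm1}(u;v),P_{\pm1}v)$. Then
\[
(u-c-1)G^-=G^+-T_\mu(u)(v,v)+(P_{-1}v,P_{-1}v).
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $y\in V$ has weight $\eta$, then applying $P$ to $C(w_1\otimes y)$ gives
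\begin{equation}\label{comm}
CP_1y=P_1Cy+2(h+\eta_1)P_1y+2\sum_{k\in I'}P_kF_{1k}y .
\end{equation}
Take $y=Z_b$ with $b\in I'$. Then $h+\eta_1=-c_1$ and $F_{1k}y=\delta_{kb}Z_1$, where $Z_1=P_1v/(u-c_1)$. Since $x_{\mu+\eps_1}=x_\mu-c_1$, we get
\[
(u-x_{\mu+\eps_1})P_1Z_b=P_1P_bv+P_bZ_1 .
\]
Now (i) follows from $[P_1,P_b]v=0$.

Next take $y=Z_{-1}$. Then $h+\eta_1=c$ and $F_{1k}y=-Z_{-k}$. Pairing \eqref{comm} with $v$ and using Lemma \ref{T} gives
\[
uG^--(P_{-1}v,P_{-1}v)=cG^--\big(T_\mu(u)(v,v)-G^--G^+\big),
\]
which is (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first read the polynomials $q_\mu$ off the list $\cL_1(\mu)$. For $\gamma\in K$ and a list $\cL$, let $e_\gamma(\cL)$ be the number of signs $+$ left after cancellation among the terms equal to $\gamma$ in $K$. This is the largest excess of signs $+$ over signs $-$, among those terms, in a final segment of $\cL$ (possibly empty).

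\begin{lem}\label{minpoly}
Assume $\mathrm H(a)$, and let $v_\mu$ be a maximal vector of level at most $a$. Then every $\gamma\in K$ has multiplicity $e_\gamma(\cL_1(\mu))$ as a root of $q_\mu$.

Suppose $n\geqslant1$, and let $(d,e)$ be the signature of $(\mu,1)$ and $c=c_{-1}(\mu)$. Then $q^0_\mu$ is squarefree, $q_\mu/q^0_\mu$ divides $u-c$, and the multiplicities of $c$ in $q_\mu^0$ and $q_\mu$ are $e$ and $\max(e,1+e-d)$ respectively. In particular $e\leqslant1$.
\end{lem}

\begin{proof}
We use induction on $n$. If $N=1$, then $q_\mu=1$. If $N=2$, then $P_0$ acts as $\pm l_1$, so $q_\mu$ is $1$ or $u$ according as $l_1\equiv0$ or not. Both agree with the lists.

Let $n\geqslant1$, let $v=v_\mu$ have level $k$, and put $v'=P_1^kv\in V'$. By Lemma \ref{H}(ii), the induction hypothesis applies to $v'$. The factors in Lemma \ref{rec}(i) telescope to
\[
P_1^kZ_b(u;v)=\frac{u+l_1}{u-c_1}\,Z'_b(u;v')\qquad(b\in I').
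\]
Suppose that a polynomial $g$ clears the denominators of these functions and of $Z_1$. Then $g(x_\mu)P_bv=0$ for all $b\neq-1$. Indeed, the first non-zero such vector would be a maximal vector of level $k$ killed by $P_1^k$, contrary to Lemma \ref{max}(ii).

Let $e'$ be the multiplicity of $\gamma$ in $q'_{\mu'}$. If $k=0$, then $c_1=-l_1$ and $Z_1=0$, so $\gamma$ has multiplicity $e'$ in $q^0_\mu$. If $k>0$, then $c_1\not\equiv-l_1$ and $Z_1$ has a simple pole at $c_1$. The multiplicity is then $e'+1$ for $\gamma=c_1$, it is $\max(e'-1,0)$ for $\gamma=-l_1$, and it is $e'$ otherwise. This is the effect on $e_\gamma$ of appending $c_1^+,(-l_1)^-$ to the list for $\mu'$. Prefixing $l_1^-$ has no effect. So $q^0_\mu$ is described by $\cL_1(\mu)$ with its first term removed. It is squarefree because $C$ is diagonalizable in levels at most $a$, by Lemma \ref{H}(i).

The vector $y=q^0_\mu(x_\mu)P_{-1}v$ is zero or maximal of weight $\mu-\eps_1$. Hence $q_\mu=q_\mu^0$ or $q_\mu=(u-c)q^0_\mu$ accordingly. If $y\neq0$, then $(y,P_{-1}v)=(P_1y,v)\neq0$, because $P_1y$ is a non-zero multiple of $v$. Also $(y,P_{-1}v)$ is the residue of $q^0_\mu G^-$ at $c$, and this function has at most a simple pole there. By Lemmas \ref{T} and \ref{rec}(ii), it follows that $y\neq0$ if and only if $q^0_\mu R_\mu$ has a pole at $c$. Since $R_\mu$ has order $-(1+e-d)$ at $c$, the lemma follows.
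\end{proof}

The following proposition is the inductive step.

\begin{prop}\label{step}
Assume $\mathrm H(a)$, and assume that $e\leqslant d$ for the signature of $(\mu,1)$ whenever $v_\mu$ is a maximal vector of level $a$. Then $\mathrm H(a+1)$ holds. The maximal vectors of level $a+1$ have precisely the weights $\mu-\eps_1$, with $\mu$ as above and $(\mu,1)$ admissible.
\end{prop}

\begin{proof}
By Lemma \ref{max}(ii), a maximal vector of level $a+1$ has weight $\nu=\mu-\eps_1$ for some maximal vector $v=v_\mu$ of level $a$. The number $c=c_{-1}(\mu)$ is the same for all such $\mu$, and every $q_\mu$ is squarefree by Lemma \ref{minpoly}. If $v_\nu$ exists, then
\begin{equation}\label{pairing}
(v_\nu,P_{-1}v)=(P_1v_\nu,v)\neq0 .
\end{equation}

\emph{Step 1. No maximal vector $v_\nu$ of level $a+1$ lies in the image of $C-C(\nu)$.} Such a vector would be orthogonal to every eigenvector of $C$. But $P_{-1}v$ is a sum of eigenvectors, so this contradicts \eqref{pairing}.

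\emph{Step 2. If $e=0$, then $v_\nu$ exists if and only if $d=0$, and it is then non-isotropic.} Here $q^0_\mu(c)\neq0$, so $y=(P_{-1}v)_{[c]}$ is a non-zero multiple of $q^0_\mu(x_\mu)P_{-1}v$. Thus $y$ is maximal if $d=0$, and zero otherwise. If $v_\nu$ exists, then $(v_\nu,y)\neq0$ by \eqref{pairing}. The claim follows.

\emph{Step 3. If $v_\nu$ exists, then $q^0_\mu(-c)\neq0$.} Suppose not. Since $c_1(\mu)=-c-1$, some $Z_b(u;v)$ with $b\in I'$ has a pole at $-c$. As $c_1(\nu)=-c$, Lemma \ref{rec}(i) shows that $Z_b(u;v_\nu)$ has a pole of order at least $2$ there. Hence the family $(x_\nu+c)(P_bv_\nu)_{[-c]}$ has a non-zero member with $b\in I'$, while its member with $b=1$ is zero. Its first non-zero member is a maximal vector contradicting Step 1.

From now on $e=1$, so $d\geqslant1$ and $q_\mu^0(c)=0$. If $c=0$, then Step 3 shows that $v_\nu$ does not exist.

\emph{Step 4. If $c\neq0,-\hf$ and $d\geqslant1$, then $v_\nu$ does not exist.} Take a counterexample $\mu$ with $e-d$ minimal. By Step 2 it has $e=1$. Since $c_1(\mu)\neq c$, some $Z_b(u;v)$ with $b\in I'$ has a pole at $c$. The factor in Lemma \ref{rec}(i) for $\nu$ takes the value $(2c+1)/2c\neq0$ at $u=c$. So $Z_b(u;v_\nu)$ has a pole at $c$, whereas $Z_1(u;v_\nu)$ has none.

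The first non-zero $(P_bv_\nu)_{[c]}$ is therefore a maximal vector of weight $\nu+\eps_b$, where $b\in I'$ and $c_b=c$. In particular $b\neq0$. By Lemma \ref{max}(ii), $\mu+\eps_b$ is also the weight of a maximal vector. In passing from $\mu$ to $\mu+\eps_b$, the term $c_b=c$ of the list becomes $c-1$, and the term $c_{-b}=-c-1$ becomes $-c$. So $e-d$ drops by one, and $\mu+\eps_b$ is a smaller counterexample.

\emph{Step 5. If $c=-\hf$ and $v_\nu$ exists, then \textnormal{(E)} holds.} Let $L=V[\mu]\cap V^a\cong L_{X'}(\mu')$. If (E) fails, then by Lemma \ref{Pi} the kernel of $x'+c$ on $W'\otimes L$ contains a highest weight vector $\chi$ for $X'$. Its last non-zero component $\chi_b$ is a multiple of $v$, and $c_b(\mu)=-c$. By \eqref{gram}, $f(\chi)$ is killed by $\n^+$. It is non-zero, because
\[
(f(\chi),P_bv_\nu)=\sum_{k\in I'}(\chi_k,F_{1k}P_bv_\nu)=(\chi_b,P_1v_\nu)\neq0 .
\]
So $P_1f(\chi)$ is a maximal vector of weight $\mu+\eps_b$ lying in $P(W\otimes V[\mu])$. Thus $-c$ is a root of $q_\mu$. As $-c\neq c$, it is a root of $q_\mu^0$, contrary to Step 3.

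Finally, suppose that $c=-\hf$, which means $m_1\equiv0$, and that (E) holds. Then Proposition \ref{half} shows that $d=1$ and that $v_\nu$ exists and is non-isotropic. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (i) and (ii) are equivalent by Lemmas \ref{max}(i) and \ref{H}(iii). For the rest we use induction on $n$, the case $n=0$ being trivial. The weights of level $0$ in $\cS(\lambda)$ correspond to $\cS(\lambda')$, and the pairs $(\mu,i)$ with $i\geqslant2$ correspond to the pairs for $\lambda'$. By induction and Lemma \ref{H}(ii), each of (i) and (iii) implies $\mathrm H(0)$. So we may assume that $\mathrm H(0)$ holds, that (iii) holds for $i\geqslant2$, and that the maximal vectors of level $0$ are indexed by the weights of level $0$ in $\cS(\lambda)$.

Suppose that (iii) holds for all pairs $(\mu,1)$ of level less than $a$. By Proposition \ref{step}, $\mathrm H(a)$ holds, and the maximal vectors of level at most $a$ are indexed by the weights of those levels in $\cS(\lambda)$. If this is so for every $a$, then Lemma \ref{H} gives (i) and the stated decomposition. Otherwise, choose $\mu\in\cS(\lambda)$ of least level such that $(\mu,1)$ has $e>d$. By Lemma \ref{minpoly}, $q_\mu$ has a repeated root. Then $C$ is not diagonalizable on $V$, and (i) fails.

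It remains to treat $p=2$, where $N$ is odd and $\lambda_n=\hf$. Replace each $P_b$ by the Chevalley root vector $\sqrt2P_b$, so that $[P_a,P_b]=2F_{a,-b}$. Lemmas \ref{max} and \ref{H} hold in every characteristic for $N$ odd, with the same proofs. All coordinates of the weights of $V$ lie in $\hf+\Z$. So all terms of the lists other than $\ast$ are integers, $\ast$ never contributes to a signature, and $m_i\not\equiv0$.

On a weight space of weight $\eta$ we have
\[
x_\mu=\hf\big(C(\mu)-C(\eta)\big)-\sum_{\beta>0}f_\beta e_\beta ,
\]
where $e_\beta,f_\beta$ are the root vectors of $X$. The first term is an integer, since the squares of any two elements of $\hf+\Z$ differ by an even integer. Hence $x_\mu$ is defined on the integral forms of the Weyl and Verma modules, and on $V$. It is self-adjoint and commutes with $X$, and we use it in place of $C$.

The identity \eqref{comm}, divided by $2$, holds over $\Z$. The proof of Lemma \ref{T} now gives $T_\mu=2u-2h-2R_\mu$, where the right-hand side is formed over $\Z$ and then reduced. Modulo $2$, the function $2R_\mu$ becomes the function attached to $\cL_1(\mu)$ with $\ast$ omitted. With this change, Lemmas \ref{rec} and \ref{minpoly} and Steps 1--3 hold with the same proofs. Since $c=-c$ in $K$, Step 3 shows that $v_\nu$ does not exist when $e=1$. So Proposition \ref{step} holds, and we conclude as before.
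\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $V=L_Y(\lambda)$ with $\lambda$ restricted, and let $\mu$ be a restricted weight of $X$. The $X$-module $\Hom_{\Lie(X)}(L_X(\mu),V)$ is a Frobenius twist, and each of its weights $p\eta$ gives a maximal vector of weight $\mu+p\eta$ in $V$. If $\eta\neq0$, then some reflection changes a coordinate of $p\eta$ by at least $p$, contrary to Lemma \ref{max}(i). So this module is trivial. Consequently the socles of $V$ for $X$ and for $\Lie(X)$ coincide, and their summands have restricted highest weights.

By Steinberg's tensor product theorem, $L_Y(\delta)=\bigotimes_rL_Y(\delta_r)^{F^r}$. If all the factors are completely reducible for $X$, then the same theorem for $X$ gives the stated decomposition, which has no repetitions. A restriction without repeated composition factors is completely reducible by Lemma \ref{H}(iii).

Finally, suppose that $L_Y(\delta)=L_Y(\delta_0)\otimes V_1^F$ is completely reducible for $X$. Then $L_Y(\delta_0)$ is completely reducible for $\Lie(X)$, and hence for $X$. If $L_X(\mu)$ is one of its summands, then $V_1^F\cong\Hom_{\Lie(X)}(L_X(\mu),L_Y(\delta))$ is completely reducible. The result follows by induction on the number of factors.
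\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Suppose that $V=L_Y(\lambda)$ is restricted and not completely reducible for $X$. The parity of $\sum(\lambda_i-\mu_i)$ splits $V$ into two orthogonal $X$-submodules. Both are non-zero, since otherwise the $P_b$ act as zero and $V|_X$ is irreducible. One of them is not completely reducible, so it has a repeated composition factor. It has length at least $3$, as irreducible modules have no self-extensions. So $V|_X$ has length at least $4$. With Corollary \ref{cor2}, this proves the first claim.

If $\lambda_n\notin\Z$, then the symmetry $\mu_n\mapsto-\mu_n$ shows that the number of summands is even. This excludes $p=2$. For $p\neq2$, the parity decomposition shows that each non-trivial Steinberg factor has at least two composition factors. So we must find the restricted $\lambda\in\Z^n$ for which $V|_X$ is completely reducible with three summands. We assume that $\lambda$ has this property and write $\cS=\cS(\lambda)$.

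For a pair $(\mu,i)$ with $\mu\in\cS$, write the function attached to $\cL_i(\mu)$ as $(u-l_i)\rho_i(u)$. Call $c_b(\mu)$ \emph{occupied} if $|b|\geqslant i$, $b\neq-i$ and $\mu+\eps_b\in\cS$. By Lemma \ref{minpoly}, $e=0$ unless $c_{-i}$ is congruent to an occupied residue. Thus $(u-l_i)\rho_i$ has at most a simple pole at $c_{-i}$. A pole is necessary for admissibility, and it is sufficient if $c_{-i}$ is not occupied.

For $i<n$, put $r=l_i-1$, $a=\lambda_i-\lambda_{i+1}$ and $j=\lambda_i-\mu_i$. Then $c_{-i}=r-j$, we have $j\leqslant a$ by Lemma \ref{max}(iii), and
\begin{equation}\label{rho}
\rho_i=\rho_{i+1}\cdot\frac{(u-r+a)(u+r+1)}{(u-r+j)(u+r+1-j)} .
\end{equation}
Rows with $a=0$ leave $\rho$ unchanged. For the other rows we have the following rule.
\begin{itemize}
\item[($\dagger$)] Let $a\neq0$ and $j=0$, and suppose that every occupied residue is a pole of $\rho_{i+1}$. Then $r$ is not a pole of $\rho_{i+1}$, and $(\mu,i)$ is admissible exactly when $r$ is not a zero of $\rho_{i+1}$.
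\end{itemize}
Let $k$ be maximal with $\lambda_k\neq0$.

\emph{Case $k=n$.} The last row alone gives $2\lambda_n+1$ weights, so $\lambda_n=1$. We have $\rho_n=(u+\frac32)/(u+\hf)$ for $\mu_n=0$, and $\rho_n=(u+\hf)/(u-\hf)$ for $\mu_n=\pm1$. These have no common zero. By ($\dagger$), no other row has $a\neq0$, and we get (i).

Now let $k<n$, and let $r$ and $a$ refer to row $k$. Then $\rho_{k+1}=1$ and $r=a+n-k-\hf$. The first step in row $k$ is always admissible.

\emph{Case $r\equiv0$.} The second step is not admissible. The two weights obtained have the same function $\rho_k=(u+a)/u$, and both have $q=u$. They therefore have the same signature in each earlier row, up to and including the first row in which a step is admissible. That signature has $e=0$ unless $c_{-i}\equiv0$, so (E) plays no role. Hence $|\cS|=2$ or $|\cS|\geqslant4$.

\emph{Case $r\not\equiv0$, $a\geqslant2$.} For $j=1$, the function \eqref{rho} has a pole at $r-1$, which is double if $r\equiv\hf$. So $r\not\equiv\hf$, and the second step is admissible. If $a\geqslant3$, then likewise the third step is admissible, so $a=2$. For $j=0,1,2$ the functions $\rho_k$ are
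\begin{equation}\label{three}
\frac{u-s+2}{u-s},\qquad\frac{(u-s+2)(u+s+1)}{(u-s+1)(u+s)},\qquad\frac{u+s+1}{u+s-1},
\end{equation}
with $s=r$. The first and last have no common zero. By ($\dagger$), $\lambda=2\varpi_k$. The conditions $r\not\equiv0,\hf$ are those in (ii).

\emph{Case $r\not\equiv0$, $a=1$.} The two functions $\rho_k$ are $(u-s+1)/(u-s)$ with $s=\pm r$, and they have no common zero. Let $i<k$ be maximal with $\lambda_i>\lambda_{i+1}$; it exists since $|\cS|=3$. By ($\dagger$), we have $l_i-1\equiv s-1$ for one choice of $s=\pm r$, and $s\not\equiv\hf$. Row $i$ then moves from the weight corresponding to $-s$. With $b=\lambda_i-\lambda_{i+1}$, the new weight has
\[
\rho_i=\frac{(u+s+1)(u-s+1+b)}{(u-s+2)(u+s-1)} .
\]
If $b\geqslant2$, this has a pole at $s-2$, which is either double or gives a fourth weight. So $b=1$, and the three functions $\rho_i$ are again those in \eqref{three}. By ($\dagger$), $\lambda=\varpi_i+\varpi_k$. Here $r=n-k+\hf$ and $l_i-1=n-i+\frac32$, so $s=r$ gives (iii) and $s=-r$ gives (iv).

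Conversely, in cases (i)--(iv) all the functions $\rho$ above have only simple poles. Going through the rows in turn, we see that $e\leqslant d$ always holds and that the admissible steps are those just described; all others are excluded by the absence of a pole or by Lemma \ref{max}(iii). So $V|_X$ is completely reducible with three summands.
\end{proof}

\appendix

\section{Two product formulae}\label{appA}

\begin{proof}[Proof of Lemma \ref{T}]
The coefficient of $u^{-k-1}$ in $\sum_bP_{-b}Z_b(u;v)$ is $D_kv$, where $D_k=\sum_bP_{-b}x_\mu^kP_b$. This vector has weight $\mu$ and is killed by $\n^+$, so $D_kv=t_kv$ for a scalar $t_k$.

Put $a_i=\lambda_i-\mu_i$ and let $y$ be the monomial \eqref{monomial}, so that $(v,y)\neq0$. In the Verma module of highest weight $\lambda$ over $\Z_{(p)}$, the monomials with arbitrary exponents form a basis modulo the image of $\n^-$. So $D_ky\equiv ty$ modulo that image, for some $t\in\Z_{(p)}$. Since $D_k$ is self-adjoint and $v\perp\n^-V$, the image of $t$ in $K$ is $t_k$. For fixed $a_i$, the number $t$ is a polynomial in $\lambda$. It therefore suffices to prove the formula for a complex Verma module $M(\lambda)$ with $\lambda$ generic.

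For $\Lie(X)$, this module is the direct sum of the irreducible Verma modules whose highest weights $\kappa$ satisfy $\lambda_i-\kappa_i\in\Z_{\geqslant0}$ for all $i\leqslant n$, each occurring once. Let $\mathcal V$ be the space of vectors of weight $\mu$ in $(W\oplus\mathbb Cz)\otimes M(\lambda)$ killed by $\n^+$. Then $\mathcal V=\mathcal V_W\oplus\mathbb C(z\otimes v)$, where $\mathcal V_W\subset W\otimes M(\lambda)$. Let $C_Y=C+\sum_bP_bP_{-b}$ be the Casimir operator of $Y$, and put
\[
\Xi=h+\hf(C_Y-C_Y\otimes1-1\otimes C_Y).
\]
The diagonal blocks of $\Xi$ on $\mathcal V$ are $-x$ and $h$. The other two blocks are $z\otimes v\mapsto-\sum_bw_{-b}\otimes P_bv$ and $\chi\mapsto-z\otimes P\chi$. Taking a Schur complement gives
\[
\frac{\det(u-\Xi|_{\mathcal V})}{\det(u+x|_{\mathcal V_W})}=u-h-T_\mu(u).
\]

The eigenvalues of $-x$ on $\mathcal V_W$ are the $c_b$ $(b\in I)$, except that $c_i$ is missing when $a_i=0$. On the other hand, the tensor product is the direct sum of the modules $M(\lambda\pm\eps_i)$, together with $M(\lambda)$ if $N$ is odd. On these, $\Xi$ acts by $\pm l_i$ and $-\hf$ respectively. Each summand contributes one dimension to $\mathcal V$, except $M(\lambda-\eps_i)$ when $a_i=0$. In that case $c_i=-l_i$, so the missing factors cancel and the quotient is $R_\mu(u)$.
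\end{proof}

\begin{proof}[Proof of Lemma \ref{Pi}]
Normalize $(v,v)=1$ and put $\Gamma_b=((u-x)^{-1}(w_b\otimes v),w_b\otimes v)$. From the definition of $x$,
\[
x(w_b\otimes v)=c_b\,w_b\otimes v-\sum_{a<b,\ a\neq-b}F_{ba}(w_a\otimes v).
\]
Applying $(u-x)^{-1}$ and pairing with $w_b\otimes v$ gives
\[
(u-c_b)\Gamma_b=1-\sum_{a<b,\ a\neq-b}\Gamma_a .
\]
Put $S_b=1-\sum_{a\leqslant b}\Gamma_a$ and $J_j=\prod_{i=1}^j(u-c_i-1)/(u-c_i)$, with $J_0=1$. The recursion gives $S_j=J_j$ for $1\leqslant j\leqslant n$, and $S_0=J_n(u-1)/u$ if $N$ is even. If $b$ immediately precedes $-j$, then it gives, using $c_j+c_{-j}=-1$,
\[
S_{-j}+\frac{J_{j-1}}{2u}=\frac{u-c_{-j}-1}{u-c_{-j}}\Big(S_b+\frac{J_j}{2u}\Big).
\]
Therefore
\begin{equation}\label{PP}
S_{-j}+\frac{J_{j-1}}{2u}=\frac{u\pm\frac12}{u}\prod_{b\leqslant-j,\ b\neq0}\frac{u-c_b-1}{u-c_b},
\end{equation}
with sign $+$ for $N$ odd and $-$ for $N$ even. For $j=1$ the left-hand side is $\Pi_\mu(u)$. The stated formula follows from the definition of $R_\mu$ and the relation $c_b+1=-c_{-b}$ for $b\neq0$. For $n=0$ it is immediate.

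The minimal polynomial of $x$ is the least common denominator $g$ of the $\Gamma_b$. Indeed, the $w_b\otimes v$ generate $W\otimes L_X(\mu)$. The first non-zero $g(x)(w_b\otimes v)$ would be a highest weight vector, so it would have a non-zero coefficient of $w_b\otimes v$, contrary to the choice of $g$.

Hence $x-\hf$ is invertible if and only if all the $J_j$ and all the functions \eqref{PP} are regular at $\hf$. The factor with index $b=\mp j$ has a pole at $\hf$ when $\pm m_j\equiv1$, and a zero there when $m_j\equiv0$. The factor $(u\pm\hf)/u$ has a zero there exactly when $N$ is even. Applied to $X'$ and $\mu'$, this is condition (E).
\end{proof}

\section{The residue $-\frac12$}\label{appB}

Throughout this appendix $p\neq2$ and $c=-\hf$. For an $X$-module $Q$, consider on $W\otimes W\otimes Q$ the operator $x_1=1\otimes x$, the operator $x_2=x$ attached to the module $W\otimes Q$, and the flip $s$ of the two copies of $W$. Define
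\[
\cup(y)=\sum_bw_{-b}\otimes w_b\otimes y,\qquad\cap(w_a\otimes w_b\otimes y)=\delta_{a,-b}\,y\qquad(y\in Q).
\]
The definition of $x$ gives $x_2=sx_1s-s+\cup\cap$. Also $x_1+x_2=\hf(1\otimes1\otimes C-C)$. Hence
\begin{equation}\label{brauer}
x_1s=sx_2+1-\cup\cap,\qquad\cap x_2=-\cap x_1 .
\end{equation}
If $\Phi:M\to W\otimes W\otimes Q$ is a homomorphism and $C$ acts by the same scalar on $M$ and $Q$, then
\begin{equation}\label{transpose}
x_2\Phi=-x_1\Phi,\qquad x_1s\Phi=-sx_1\Phi+\Phi-\cup\cap\Phi .
\end{equation}

Let $v=v_\mu$ be a maximal vector such that $q_\mu$ is squarefree. Put $M=V[\mu]$, and let $\pi:V\to Q=V/M^\perp$ be the projection. For $\gamma\in K$, define $\alpha_\gamma:M\to W\otimes W\otimes Q$ by
\[
\alpha_\gamma(y)=\sum_{a,b}w_{-a}\otimes w_b\otimes\pi P_{-b}(P_ay)_{[\gamma]} .
\]
Write $T_\mu(u)=\sum_\gamma t_\gamma/(u-\gamma)$. Then $x_1\alpha_\gamma=\gamma\alpha_\gamma$, and $\cap\alpha_\gamma=t_\gamma\pi$ by Lemma \ref{T}.

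\begin{lem}\label{alpha}
Suppose also that $q_\mu(\hf)\neq0$. Then $2\alpha_c=-R_\mu(-x_1)(\cup\pi)_{[c]}$, where the component is taken with respect to $x_1$. Consequently, for $\chi,\chi'$ in the generalized $c$-eigenspace of $x$ on $W\otimes M$,
\[
(P\chi,P\chi')=-\hf\,(R_\mu(-x)\chi,\chi').
\]
\end{lem}

\begin{proof}
By \eqref{transpose}, $(x_1+\gamma)s\alpha_\gamma=\alpha_\gamma-t_\gamma\cup\pi$. For each root $\gamma$ of $q_\mu$, the operator $x_1+\gamma$ is invertible on the generalized $c$-eigenspace. So $\alpha=\sum_\gamma\alpha_\gamma$ satisfies
\[
(s\alpha)_{[c]}=-\alpha_c+T_\mu(-x_1)(\cup\pi)_{[c]} .
\]
The relation $[P_a,P_b]=F_{a,-b}$ says that $(1-s)\alpha=(x_1+h)\cup\pi$. Taking $c$-components and using Lemma \ref{T} gives the first formula, and the second is a restatement of it.
\end{proof}

\begin{lem}\label{psi}
Suppose that $V|_X$ is completely reducible, and let $v=v_\mu$. Assume that $x-\hf$ is invertible on $W\otimes V[\mu]$, that $q_\mu(c)=0$, and that $R=R_\mu$ is regular at $c$. Then $R(c)\neq0$, and there is $\psi\in W\otimes V$ of weight $\mu$ such that
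\[
(x+c)\psi=\sum_bw_{-b}\otimes(P_bv)_{[c]},\qquad(P\psi,v)=\hf R(c)(v,v).
\]
\end{lem}

\begin{proof}
Here $M=V[\mu]$ is irreducible, and we identify $Q$ with $M$. Lemma \ref{alpha} applies. Let $\tilde M$ be the $c$-eigenspace of $x_\mu$ on $P(W\otimes M)$. It is non-zero and non-degenerate, so $y\mapsto\sum w_b\otimes\pi P_{-b}y$ embeds it in $W\otimes M$. We thus regard $W\otimes\tilde M$ as a submodule of $W\otimes W\otimes M$. On this submodule $x_1=c$, the operator $x$ becomes $x_2$, and $\pi P$ becomes $\cap$. The vector $\sum_bw_{-b}\otimes(P_bv)_{[c]}$ becomes $\alpha_c(v)$. In particular $\alpha_c\neq0$.

Let $\mathcal K$ be the generalized $\hf$-eigenspace of $x_2$ on $W\otimes\tilde M$. Put $\delta=x_2-\hf$ and $A=(x_1-\hf)^{-1}$, so that $A=-1$ on $\mathcal K$. For $\chi\in\mathcal K$, the relations \eqref{brauer} give
\begin{equation}\label{sym}
(1+s)\chi=A(s\delta\chi-\cup\cap\chi),\qquad\cap\,\delta\chi=0 .
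\end{equation}
We claim that $s=-1$ on $\delta\mathcal K$. Let $\chi\in\delta\mathcal K$, and suppose that $s\delta\chi=-\delta\chi$. Then \eqref{sym} reads $(1+s)\chi=\delta\chi$. The left-hand side is fixed by $s$ and the right-hand side is negated, so both are zero. As $\delta$ is nilpotent on $\mathcal K$, the claim follows by descending induction along the spaces $\delta^k\mathcal K$. Now applying $1-s$ to \eqref{sym} gives
\begin{equation}\label{delta}
2\delta\chi=B(\hf)\cap\chi\quad(\chi\in\mathcal K),\qquad\text{where }B(u)=(1-s)(x_1-u)^{-1}\cup .
\end{equation}

To compute $B$, put $\beta=(x_1-u)^{-1}\cup$. By \eqref{transpose},
\[
(x_1+u)s\beta=\beta-\big(1+\tr(x-u)^{-1}\big)\cup .
\]
Expanding $(x_1+u)^{-1}(x_1-u)^{-1}$ in partial fractions, we obtain
\[
B(u)=\Big(1-\frac1{2u}\Big)\beta+\Pi_\mu(u)(x_1+u)^{-1}\cup .
\]
Let $k$ be the multiplicity of $c$ in the minimal polynomial of $x$ on $W\otimes M$. Since $B$ and $\beta$ are regular at $\hf$, the function $\Pi_\mu$ vanishes there to order at least $k$. Since $\alpha_c$ is non-zero and is killed by $x_1-c$, Lemma \ref{alpha} shows that $R$ has order exactly $k-1$ at $\hf$. As $R$ is regular at $-\hf$, Lemma \ref{Pi} forces $R(c)\neq0$. The same two lemmas then give
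\[
B(\hf)=-\frac2{R(c)}\Big[(u-\hf)R(u)(x_1+u)^{-1}\cup\Big]_{u=1/2}=-\frac2{R(c)}R(-x_1)\cup_{[c]}=\frac4{R(c)}\,\alpha_c .
\]

The map $\cap$ is non-zero on $W\otimes\tilde M$, and by \eqref{brauer} it vanishes on the generalized eigenspaces of $x_2$ other than $\mathcal K$. So $\cap\mathcal K=M$. Choose $\psi\in\mathcal K$ of weight $\mu$ with $\cap\psi=\hf R(c)v$. Then $\delta\psi=\alpha_c(v)$ by \eqref{delta}, as required.
\end{proof}

\begin{prop}\label{half}
Assume $\mathrm H(a)$. Let $v=v_\mu$ have level $a$, and suppose that $c_{-1}(\mu)\equiv-\hf$. Suppose that $(\mu,1)$ has signature $(d,1)$ with $d\geqslant1$ and satisfies \textnormal{(E)}. Then $d=1$, and $V$ contains a non-isotropic maximal vector of weight $\nu=\mu-\eps_1$.
\end{prop}

\begin{proof}
Let $L=V[\mu]\cap V^a\cong L_{X'}(\mu')$. By Lemma \ref{Pi}, $x'+c$ is invertible on $W'\otimes L$. Hence $\hf$ is not a root of $q'_{\mu'}$. Since $c_{\pm1}(\mu)\equiv-\hf$, Lemma \ref{minpoly} shows that $q_\mu$ is squarefree and that $q_\mu(\hf)\neq0$.

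\emph{Suppose first that $a>0$.} Apply Lemma \ref{alpha} with $\chi=\chi'=w_1\otimes v$. As $P_1v$ is non-isotropic, we get $R_\mu(\hf)\neq0$. We have $R_\mu(u)=R'_{\mu'}(u)(u^2-l_1^2)/(u+\hf)^2$, so Lemma \ref{Pi} gives
\[
\Pi'_{\mu'}(u)=-\frac{(u+\frac12)^2R_\mu(u)}{u(u-\frac12)R_\mu(-u)} .
\]
Since $R_\mu$ has order $d-2$ at $c$, this function has order $1-d$ at $\hf$. It is regular there by (E). Therefore $d=1$ and $\Pi'_{\mu'}(\hf)\neq0$.

Let $A=(x'+c)^{-1}$ on $W'\otimes L$. For $b\in I'$ put $g_b=f(A(w_b\otimes v))$, so that $F_{1k}g_b=\delta_{kb}v$ by \eqref{gram}. Put
\[
\zeta=\sum_{b\in I'}w_{-b}\otimes g_b,\qquad\theta=f(\zeta).
\]
The first identity in \eqref{transpose}, applied for $X'$ to $(1\otimes A)\cup$, gives $(x'\zeta)_k=cg_{-k}-F_{-k,1}v$. Then \eqref{gram}, at level $a+1$, gives $F_{1k}\theta=(2c-1)g_{-k}=-2g_{-k}$. It follows that
\[
\xi=w_{-1}\otimes v+\zeta+\hf\,w_1\otimes\theta\in W\otimes V[\mu]
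\]
is killed by all $F_{1k}$ with $k\in I'$. It is also a highest weight vector for $X'$, so it is killed by $\n^+$. Its weight is $\nu$, so $x\xi=c\xi$.

We have $\sum_b(g_b,g_b)=(\tr A)(v,v)$ and $(\theta,\theta)=-2\sum_b(g_b,g_b)$. Therefore
\[
(\xi,\xi)=(1+\hf\tr A)(v,v)=\hf\,\Pi'_{\mu'}(\hf)(v,v)\neq0 .
\]
By Lemma \ref{alpha}, $(P\xi,P\xi)=-\hf R_\mu(\hf)(\xi,\xi)\neq0$. So $P\xi$ is the required vector.

\emph{Now suppose that $a=0$.} Then $v\in V'$, and $V'|_{X'}$ is completely reducible. The terms $c_1^+,(-l_1)^-$ of the list cancel, and $l_1\not\equiv c$. So $c$ is a root of $q'_{\mu'}$, and $R'=R'_{\mu'}$ has order $d-1\geqslant0$ at $c$. Lemma \ref{psi} applies to $V'$. It shows that $R'(c)\neq0$, so that $d=1$, and it provides a vector $\psi\in W'\otimes V'$.

For each root $\gamma$ of $q'_{\mu'}$, put $\varphi_\gamma=\sum_{b\in I'}w_{-b}\otimes(P_bv)_{[\gamma]}$. Then $x'\varphi_\gamma=-\gamma\varphi_\gamma$ and $P\varphi_\gamma=t'_\gamma v$. Also $t'_c=0$, because $R'$ is regular at $c$. Define
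\[
\chi=\psi+\sum_{\gamma\neq c}\frac{\varphi_\gamma}{c-\gamma},\qquad y=P_{-1}v+f(\chi)\in V^1 .
\]
We have $F_{1b}P_{-1}v=-P_{-b}v$ and $(x'+c)\chi=\sum_\gamma\varphi_\gamma$. So by \eqref{gram}, $y$ lies in the space $\Sigma\subseteq V^1$ of vectors killed by all $F_{1b}$ with $b\in I'$. Moreover $P_1y=\lambda_1v-P\chi$, and $\lambda_1=c-h'$ in $K$. By Lemmas \ref{T} and \ref{psi},
\[
(P_1y,v)=\big(c-h'-T'_{\mu'}(c)\big)(v,v)-(P\psi,v)=\hf R'(c)(v,v)\neq0 .
\]

By Lemma \ref{max}(ii), $P_1$ embeds the $X'$-module $\Sigma$ in $V'$, which is a sum of pairwise non-isomorphic and orthogonal irreducible modules. The last formula shows that the image contains $v$. The preimage of $v$ is a maximal vector $v_\nu$. Since $v_\nu$ is orthogonal to the image of $f$, we have $(v_\nu,y)=(v_\nu,P_{-1}v)\neq0$. Finally, $y$ has weight $\nu$, so it is a multiple of $v_\nu$ plus vectors in the other irreducible summands of $\Sigma$, and those summands are orthogonal to $v_\nu$. Hence $(v_\nu,v_\nu)\neq0$.
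\end{proof}

\end{document}
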